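\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathbf{n}}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{subsection}

\title{A Manin--Mumford theorem for finite cyclotomic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algebraic relations among finite cyclotomic multiple zeta values, in any depth and at all levels simultaneously. We prove that the relations of bounded size come from functional equations of finite multiple polylogarithms on a finite list of torsion cosets, which does not depend on the level. The functional equations hold outside a set of primes of density zero.

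We deduce unconditionally that almost all finite cyclotomic multiple zeta values of a given index are irrational. We also obtain a uniform linear independence theorem for the values in one variable, and the non-vanishing of finite multiple $L$-values in cyclotomic towers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Finite cyclotomic multiple zeta values and their conjectural algebraic theory}

An index is a sequence $\n=(n_{i})_{d}=(n_{1},\ldots,n_{d})$ of positive integers. Its depth is $d$ and its weight is $n_{1}+\cdots+n_{d}$. For a prime number $p$, the corresponding finite multiple polylogarithm is the Laurent polynomial
\begin{equation}\label{eq:Li}
\Li_{p}\big(\n;(x_{i})_{d+1}\big)=\sum_{0<m_{1}<\cdots<m_{d}<p}
\frac{\big(\frac{x_{2}}{x_{1}}\big)^{m_{1}}\cdots\big(\frac{x_{d+1}}{x_{d}}\big)^{m_{d}}\big(\frac{1}{x_{d+1}}\big)^{p}}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}
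\end{equation}
with coefficients in $\mathbb{F}_{p}$. Its values at $N$-th roots of unity $\xi_{i}$ are the finite cyclotomic multiple zeta values of level $N$:
\begin{equation}\label{eq:zeta}
\zeta_{f}\big(\n;(\xi_{i})_{d+1}\big)=\Big(\Li_{p}\big(\n;(\xi_{i})_{d+1}\big)\Big)_{p}\in
\Big(\prod_{p}\Z[\mu_{N}]/(p)\Big)\Big/\Big(\bigoplus_{p}\Z[\mu_{N}]/(p)\Big).
\end{equation}
For $N=1$ these are the finite multiple zeta values of Kaneko and Zagier \cite{KZ}. The general definition is due to Jarossay \cite[\S5]{J}; see also \cite{Ta}. In \cite{J} the $p$-th component is viewed in $\overline{\mathbb{F}}_{p}$, which requires a choice of a prime above $p$. In (\ref{eq:zeta}) we make no choice, so that a relation has to hold at every prime above $p$. This is essential in what follows.

Jarossay conjectures that the numbers (\ref{eq:zeta}) have the same algebraic relations as his adjoint $p$-adic cyclotomic multiple zeta values \cite[\S5.3]{J}. This extends the conjecture of Kaneko and Zagier. Together with the period conjectures, it means that every relation among the numbers (\ref{eq:zeta}) should have a geometric origin.

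\subsection{Earlier results}

Much is known about the existence of relations. Double shuffle relations are established in \cite{KZ,J,Ta}, functional equations of (\ref{eq:Li}) in \cite{SS}, and spanning theorems in \cite{Anz,Se}.

Very little is known about their absence. In weight one the numbers (\ref{eq:zeta}) are essentially Fermat quotients, so their non-vanishing is a problem about non-Wieferich primes; the classical result on such problems assumes the $abc$ conjecture \cite{Sil}. The existence of one non-zero finite multiple zeta value of positive weight was an open problem until the recent work of Matsusaka \cite{Ma}. A proof of Zagier's dimension conjecture for real multiple zeta values has been announced (see the introduction of \cite{As}). We do not use it.

\subsection{Relating the relations among values and the functional equations}

A \emph{torsion coset} of a torus is a translate of a subtorus, possibly of dimension zero, by a torsion point. An identity among the functions (\ref{eq:Li}) on a torsion coset of positive dimension gives relations among the numbers (\ref{eq:zeta}) at infinitely many levels. The quasi-shuffle, shuffle and reversal relations arise in this way. Our purpose is to prove a converse.

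The model is the Manin--Mumford conjecture for tori, proved by Laurent \cite{La1}: the torsion points at which a Laurent polynomial vanishes lie on finitely many torsion cosets on which it vanishes identically. That theorem does not apply here. For a fixed torsion point, we have to consider polynomials in characteristic $p$, of degree comparable to $p$, with $p\to\infty$.

What the polynomials (\ref{eq:Li}) have in common is a unipotent differential equation which does not depend on $p$. We use it, together with the Galois conjugates of a relation, to construct a non-zero determinant with too many prime factors. This is a variant modulo $p$ of the $G$-function method \cite{Bo,An}, written with interpolation determinants as in \cite{La2}. The differential equation of the truncated logarithm was used for a fixed $p$ by Heath-Brown \cite{HB}. The passage from a torus to a curve by means of a short lattice vector is familiar in the study of torsion points; see for instance \cite{DH}.

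\subsection{Summary of the paper}

We say that a property holds for \emph{almost all} $p$ if it holds outside a set of primes of natural density zero. In particular, a relation in the ring of (\ref{eq:zeta}) holds for almost all $p$.

In \S2 we fix the notation and write the differential equation. In \S3 we prove that a relation at a torsion point propagates along the curves of small degree through that point. In \S4 we pass from curves to torsion cosets, and we obtain the main result.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\n_{1},\ldots,\n_{J}$ be indices, of depths $d_{1},\ldots,d_{J}$, let $k\geq1$, and let $T=\prod_{j}\Gm^{d_{j}+1}$. There is a finite set $\mathcal{C}$ of torsion cosets of $T$ with the following property. Every torsion point $(\boldsymbol{\xi}_{1},\ldots,\boldsymbol{\xi}_{J})$ of $T$, whatever its order, lies in a coset $X\in\mathcal{C}$ such that, for all $P\in\Q[t_{1},\ldots,t_{J}]$ of degree at most $k$, the following conditions are equivalent:
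\newline\indent (i) $P\big(\Li_{p}(\n_{1};\boldsymbol{\xi}_{1}),\ldots,\Li_{p}(\n_{J};\boldsymbol{\xi}_{J})\big)\equiv0 \bmod p$ for almost all $p$;
\newline\indent (ii) the function $P\big(\Li_{p}(\n_{1};\mathbf{x}_{1}),\ldots,\Li_{p}(\n_{J};\mathbf{x}_{J})\big)$ vanishes identically on $X$ modulo $p$, for almost all $p$.}
\medskip

There is no restriction on the height of $P$. The cosets of dimension zero in $\mathcal{C}$ involve finitely many levels. At all other levels, every relation of the given size is a specialization of a functional equation on a coset of positive dimension.

In \S5 we apply this in cases where functional equations can be excluded.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\n$ be an index of depth $d\geq1$ and let $k\geq1$. For all torsion points $\boldsymbol{\xi}$ outside finitely many proper algebraic subgroups of $\Gm^{d+1}$, the number $\zeta_{f}(\n;\boldsymbol{\xi})$ is not a root of a non-zero rational polynomial of degree at most $k$. In particular it is non-zero and irrational for all but $O_{\n}(N^{d})$ of the $N^{d+1}$ points $\boldsymbol{\xi}\in\mu_{N}^{d+1}$.}
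\medskip

For $d\geq1$, a root of unity $\xi$ and a Dirichlet character $\chi$, let
\[
\zeta_{f}(\n;\xi)=\Big(\sum_{0<m_{1}<\cdots<m_{d}<p}\frac{\xi^{m_{d}}}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}\Big)_{p},
\qquad
L_{f}(\n;\chi)=\Big(\sum_{0<m_{1}<\cdots<m_{d}<p}\frac{\chi(m_{d})}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}\Big)_{p}.
\]
The first is the case $(\xi^{-1},\ldots,\xi^{-1},1)$ of (\ref{eq:zeta}). In the next statement the roots of unity may satisfy arbitrary multiplicative relations.

\medskip
\noindent\textbf{Theorem 3.} \emph{\newline\indent (i) (linear independence) For all $J,w\geq1$ there is $N_{0}$ with the following property. If $\xi_{1},\ldots,\xi_{J}$ are distinct roots of unity of orders larger than $N_{0}$, then $1$ and the numbers $\zeta_{f}(\n;\xi_{j})$, for $1\leq j\leq J$ and $\n$ non-empty of weight at most $w$, are linearly independent over $\Q$.
\newline\indent (ii) (non-vanishing in towers) Let $\n$ be a non-empty index and $S$ a finite set of primes. Then $L_{f}(\n;\chi)\neq0$ for all but finitely many primitive characters $\chi$ unramified outside $S$.}
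\medskip

These results do not prove the conjecture of \cite{J}. They concern relations of bounded size, and they say nothing about a fixed level such as $N=1$. We also do not compare the functional equations of Theorem 1 with those of adjoint multiple polylogarithms.

\section{Definitions and framework}

We define a density for sets of prime ideals (\S2.1). We then introduce a class of functions which is stable by products, by restriction to torsion cosets and by differentiation (\S2.2, \S2.3).

\subsection{Densities}

Let $K$ be a cyclotomic field. The letter $\p$ denotes a prime ideal of the ring of integers $\mathcal{O}_{K}$, with residue field $\mathbb{F}_{\p}$ of characteristic $p$.

\begin{Definition}
The upper density of a set $\mathcal{S}$ of prime ideals is
\[
\delta(\mathcal{S})=\limsup_{y\to\infty}\frac{1}{[K:\Q]\,y}\sum_{\p\in\mathcal{S},\ p\leq y}\log|\mathbb{F}_{\p}|\ \in[0,1].
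\]
\end{Definition}

It is subadditive and invariant under $\Gal(K/\Q)$. It does not change if we replace $\mathcal{S}$ by the set of primes above $\mathcal{S}$ in a larger cyclotomic field, so we will enlarge $K$ freely. It vanishes if and only if the rational primes below $\mathcal{S}$ have density zero. We will use the following form of Markov's inequality: if $M$ sets have upper density at most $\epsilon$, then the primes which belong to more than $\theta M$ of them have upper density at most $\epsilon/\theta$.

\subsection{Symbols}

Let $T=\Gm^{r}$, with coordinates $x_{1},\ldots,x_{r}$, and let $F=\Q(\mu_{e})$ with $e$ even. A \emph{monomial} is a function $\eta x^{\nu}$ with $\eta\in\mu_{e}$ and $\nu\in\Z^{r}$. We write $|\nu|=\max_{j}|\nu_{j}|$.

\begin{Definition}
A \emph{symbol} $s=\big((n_{i})_{d};(u_{i})_{d+1}\big)$ consists of an index, possibly empty, and of $d+1$ monomials. Its weight is that of the index. Its realization at a prime $\p$ of $K\supset F$ is
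\[
s_{\p}=\sum_{0<m_{1}<\cdots<m_{d}<p}\frac{u_{1}^{m_{1}}\cdots u_{d}^{m_{d}}\,u_{d+1}^{p}}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}\ \in\mathbb{F}_{\p}[x_{1}^{\pm1},\ldots,x_{r}^{\pm1}].
\]
For a formal $F$-linear combination $f$ of symbols, $f_{\p}$ is defined by linearity, for all but finitely many $\p$.
\end{Definition}

The functions (\ref{eq:Li}) and the constant $1$ are realizations of symbols. By the quasi-shuffle formula, a product $s_{\p}s'_{\p}$ is the realization of a sum of symbols which does not depend on $\p$.

A torsion coset $X\subset T$ is the isomorphic image of a torus $\Gm^{r'}$ by a map whose coordinates are monomials over a larger cyclotomic field. In these coordinates, the restriction of a symbol to $X$ is again a symbol.

\begin{Notation}
For a torsion coset $X$, let $\delta(f,X)$ be the upper density of the set of $\p$ such that the restriction of $f_{\p}$ to $X$ is a non-zero Laurent polynomial. This applies in particular to $X=T$ and to a torsion point.
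\end{Notation}

An element $\sigma\in\Gal(K/F)$ maps $f_{\p}(\xi)$ to $f_{\sigma\p}(\sigma\xi)$. Hence, for a torsion point $\xi$,
\begin{equation}\label{eq:Galois}
\delta(f,\sigma\xi)=\delta(f,\xi).
\end{equation}

\subsection{The differential equation}

Let $s$ be a symbol and $1\leq i\leq d$. If $n_{i}\geq2$, let $s_{i}^{0}$ be obtained by replacing $n_{i}$ by $n_{i}-1$. If $n_{i}=1$, we define two symbols by deleting $n_{i}$ and $u_{i}$. In $s_{i}^{+}$, we also replace $u_{i+1}$ by $u_{i}u_{i+1}$. In $s_{i}^{-}$, we also replace $u_{i-1}$ by $u_{i-1}u_{i}$ if $i>1$. Let
\begin{equation}\label{eq:nabla}
\nabla s=\sum_{n_{i}\geq2}s_{i}^{0}\otimes\dlog u_{i}+\sum_{n_{i}=1}\Big((s_{i}^{+}-s_{i}^{-})\otimes\dlog(1-u_{i})-s_{i}^{+}\otimes\dlog u_{i}\Big),
\end{equation}
where the $i$ such that $u_{i}$ is constant are omitted.

\begin{Lemma}\label{lem:diff}
We have $d(s_{\p})=(\nabla s)_{\p}$.
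\end{Lemma}

\begin{proof}
The coefficient of $\dlog u_{i}$ in $d(s_{\p})$ is obtained by lowering the exponent $n_{i}$ by one, and $d(u_{d+1}^{p})=0$. If $n_{i}=1$ we can then sum over $m_{i}$. With $m_{0}=0$ and $m_{d+1}=p$, we have
\[
\sum_{m_{i-1}<m_{i}<m_{i+1}}u_{i}^{m_{i}}\dlog u_{i}=\big(u_{i}^{m_{i+1}}-u_{i}^{m_{i-1}}\big)\dlog(1-u_{i})-u_{i}^{m_{i+1}}\dlog u_{i}.\qedhere
\]
\end{proof}

The operations $s\mapsto s_{i}^{0},s_{i}^{\pm}$ lower the weight. Thus every finite set of symbols is contained in a finite set stable by them.

\begin{Notation}\label{not:Sigma}
Until the end of \S4.3 we assume $r\geq1$ and we fix such a stable set $\Sigma$. Let $R$ be its cardinality, $w$ the largest weight of its elements, and $V$ the $F$-vector space with basis $\Sigma$. The letter $C$ denotes constants which depend only on $r$, $e$ and $\Sigma$. A torsion point $\xi$ is \emph{regular} if $u(\xi)\neq1$ for every non-constant monomial $u$ occurring in $\Sigma$. We denote by $N(\xi)$ the least common multiple of $e$ and of the order of $\xi$.
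\end{Notation}

A \emph{curve} is a map $\gamma:\Gm\to T$ of the form $z\mapsto(\eta_{j}z^{b_{j}})_{j}$, where the $\eta_{j}$ are arbitrary roots of unity. The vector $b\in\Z^{r}-\{0\}$ is its \emph{direction}. We define $\nabla_{\gamma}$ on $V$ by pulling back the differential forms in (\ref{eq:nabla}), omitting the $i$ such that $\gamma^{\ast}u_{i}$ is constant. By Lemma \ref{lem:diff} applied on $\Gm$, it computes the differential of $\gamma^{\ast}f_{\p}$. Since the forms are logarithmic, we can write
\begin{equation}\label{eq:residues}
\nabla_{\gamma}f=\sum_{\alpha}A_{\alpha}(f)\otimes\frac{dz}{z-\alpha}.
\end{equation}
Here $\alpha$ runs over $0$ and finitely many roots of unity, and the $A_{\alpha}$ are endomorphisms of $V$ with integer matrices, which lower the weight.

\begin{Definition}
For $f\in V$, let $W_{\gamma}(f)$ be the smallest subspace of $V$ which contains $f$ and is stable by all the $A_{\alpha}$.
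\end{Definition}

\section{Propagation of relations along curves}

We state the key estimate in \S3.1. Its proof consists of a zero lemma (\S3.2), and of the comparison between the size and the divisibility of a determinant (\S3.3).

\subsection{Statement}\label{sec:curves}

Let $\xi$ be a torsion point of $T$ and $N=N(\xi)$. Write $\xi=(\zeta^{a_{j}})_{j}$ with $\zeta$ of order $N$ and $a\in\Z^{r}$. Let $q\geq1$ and $v\in\Z^{r}$ be such that $b=qa-Nv$ is non-zero. Choose a root of unity $\omega$ of order $qN$ with $\omega^{q}=\zeta$, and let
\begin{equation}\label{eq:gamma}
\gamma(z)=\big(\omega^{Nv_{j}}z^{b_{j}}\big)_{j}.
\end{equation}
The coefficients $\omega^{Nv_{j}}$ are $q$-th roots of unity, and $\gamma(\omega)=\xi$. Below, $\varphi$ is Euler's function.

\begin{Proposition}\label{prop:curve}
Assume that $\xi$ is regular. Let $f\in V$, and let $g_{1},\ldots,g_{\rho}$ be a basis of $W_{\gamma}(f)$. Then $\gamma^{\ast}g_{1,\p}=\cdots=\gamma^{\ast}g_{\rho,\p}=0$ for all $\p$ outside a set of upper density at most
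\[
C\Big(\delta(f,\xi)+\frac{|b|\log N}{\varphi(N)}\Big).
\]
\end{Proposition}

The constant does not depend on $f$, $\xi$ or $q$. We begin the proof with some reductions.

Let $Z$ be the set of the $\omega^{h}$ with $h\in(\Z/qN\Z)^{\times}$ and $h\equiv1\bmod qe$. Its cardinality $M=\varphi(qN)/\varphi(qe)$ satisfies
\[
\varphi(N)/e\leq M\leq N.
\]
For such an $h$ we have $\gamma(\omega^{h})=\xi^{h}$, which is conjugate to $\xi$ over $F$. For a non-constant monomial $u$ occurring in $\Sigma$, the number $u(\xi^{h})=u(\xi)^{h}$ is an $N$-th root of unity different from $1$.

Let $B$ be an integer, with $1\leq B\leq C|b|$, which bounds the absolute values of the degrees of the $\gamma^{\ast}u$. Let $E=(w+1)B$. We may assume that
\begin{equation}\label{eq:Mlarge}
M\geq 8RE,
\end{equation}
for otherwise the statement is trivial for a suitable $C$. In particular $B\leq N$. We may also assume that $f\neq0$ and that $g_{1}=f$.

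We take $K$ large enough to contain $\omega$ and the points $\alpha$ of (\ref{eq:residues}), and we discard finitely many primes without further notice. Let $W=W_{\gamma}(f)\otimes_{F}K$, and write $\nabla_{\gamma}g_{i}=\sum_{j}g_{j}\otimes\Gamma_{ij}(z)dz$. The column vector $y_{\p}=(\gamma^{\ast}g_{i,\p})_{i}$ is a solution of
\begin{equation}\label{eq:system}
y'=\Gamma y
\end{equation}
modulo $\p$. Its entries are Laurent polynomials whose exponents lie in $[-Ep,Ep]$.

The system (\ref{eq:system}) has no singularity on $Z$. For $\beta\in Z$ we put $z=\beta(1+t)$, and we let $Y_{\beta}\in\mathrm{GL}_{\rho}(K[[t]])$ be the fundamental matrix with $Y_{\beta}(0)=1$. The recursion which determines the coefficient of $t^{l}$ in a solution involves only a division by $l$. Hence $Y_{\beta}$ is $\p$-integral modulo $t^{p}$, and
\begin{equation}\label{eq:local}
y_{\p}\equiv Y_{\beta}\,y_{\p}(\beta)\mod(\p,t^{p}).
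\end{equation}
In particular, if $y_{\p}(\beta)=0$, then $y_{\p}$ vanishes to order $p$ at $\beta$. If $y_{\p}\neq0$, this happens for at most $2E\leq M/(4R)$ points $\beta$.

We say that $\beta\in Z$ is \emph{good for} $\p$ if $y_{\p}(\beta)$ is a non-zero vector whose first coordinate is zero. Let $\mathcal{S}$ be the set of $\p$ which have at least $(1-\frac{1}{2R})M$ good points.

By (\ref{eq:Galois}) and Markov's inequality, outside a set of upper density at most $4R\,\delta(f,\xi)$, the first coordinate of $y_{\p}$ vanishes at all but at most $M/(4R)$ points of $Z$. For such a prime, either $y_{\p}=0$ or $\p\in\mathcal{S}$. It therefore remains to prove that
\begin{equation}\label{eq:goal}
\delta(\mathcal{S})\leq C\,\frac{E\log N}{M}.
\end{equation}
If $\rho=1$ there are no good points, so we assume $\rho\geq2$.

\subsection{A zero lemma}

We identify a row vector $P=(P_{1},\ldots,P_{\rho})$ of rational functions with $\sum P_{i}\otimes g_{i}\in K(z)\otimes W$. Let $\mathcal{D}P=P'+P\Gamma$, so that $(PY_{\beta})'=(\mathcal{D}P)Y_{\beta}$.

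\begin{Lemma}\label{lem:constant}
A $K(z)$-subspace of $K(z)\otimes W$ stable by $\mathcal{D}$ is of the form $K(z)\otimes W'$, where $W'\subset W$ is stable by all the $A_{\alpha}$.
\end{Lemma}

\begin{proof}
Let $l$ be the dimension of the subspace, and let $\pi\in K(z)\otimes\bigwedge^{l}W$ generate its determinant. Then $\mathcal{D}\pi=\lambda\pi$ with $\lambda\in K(z)$. Since the $A_{\alpha}$ lower the weight, there is a basis of $\bigwedge^{l}W$ in which
\[
(\mathcal{D}\pi)_{i}=\pi_{i}'+\sum_{j<i}\sum_{\alpha}\frac{c_{ij\alpha}}{z-\alpha}\,\pi_{j},\qquad c_{ij\alpha}\in K.
\]
We normalize $\pi$ so that its first non-zero coordinate is $1$; this forces $\lambda=0$. If the $\pi_{j}$ with $j<i$ are constant, then $\pi_{i}'$ is a linear combination of the $1/(z-\alpha)$. The derivative of a rational function has no residues, so $\pi_{i}$ is constant as well.

Thus $\pi$ is constant, and the subspace is of the form $K(z)\otimes W'$. The stability of $W'$ follows from the linear independence of the functions $1/(z-\alpha)$.
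\end{proof}

We now let an integer $L$ tend to infinity, with all the other data fixed. The symbols $O$, $o$ and $c_{0},c_{1},\ldots$ may depend on these data, but not on $L$ or $\p$. The next statement is a form of Shidlovsky's lemma at several points (compare \cite{BB}).

\begin{Lemma}\label{lem:zero}
There is an integer $c_{0}\geq0$ with the following property. Let $L$ be large and $D=\lfloor(\rho-1)ML/\rho\rfloor-c_{0}$. Let $P$ be a row vector of polynomials of degree less than $D$ such that
\begin{equation}\label{eq:conditions}
(PY_{\beta})_{i}\equiv0\mod t^{L}\qquad(\beta\in Z,\ 2\leq i\leq\rho).
\end{equation}
Then $P=0$.
\end{Lemma}

\begin{proof}
Consider the $K(z)$-span of the vectors $\mathcal{D}^{j}P$, $j\geq0$.

Suppose first that it is the whole space. Then $P,\ldots,\mathcal{D}^{\rho-1}P$ are independent. Let $G=\prod_{\alpha}(z-\alpha)$. The determinant of the rows $G^{j}\mathcal{D}^{j}P$, $0\leq j<\rho$, is a non-zero polynomial of degree at most $\rho D+O(1)$. After multiplication on the right by $Y_{\beta}$ these rows become $G^{j}(PY_{\beta})^{(j)}$, and $\rho-1$ of the columns vanish to order at least $L-\rho$ at $\beta$. Hence
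\[
(\rho-1)M(L-\rho)\leq\rho D+O(1),
\]
where the implied constant does not depend on $c_{0}$ or $P$. This is false if $c_{0}$ is large enough.

By Lemma \ref{lem:constant}, the span is therefore $K(z)\otimes W'$ for a proper subspace $W'$ stable by the $A_{\alpha}$. As $g_{1}=f$ generates $W$, we have $g_{1}\notin W'$. So the projection on the coordinates $2,\ldots,\rho$ is injective on $W'$. Moreover $PY_{\beta}\in K[[t]]\otimes W'$, by the stability of $W'$. Thus (\ref{eq:conditions}) implies $PY_{\beta}\equiv0\bmod t^{L}$, and $P$ vanishes to order $L$ at each point of $Z$. Since $D<ML$, we get $P=0$.
\end{proof}

\subsection{The determinant}

The conditions (\ref{eq:conditions}) form a linear system with $\rho D$ unknowns and $(\rho-1)ML=\rho D+O(1)$ equations. By Lemma \ref{lem:zero}, its matrix has a non-zero minor $\Delta$ of size $\rho D$. The entries of that matrix are coefficients of $t^{l}$ in entries of $\beta^{j}(1+t)^{j}Y_{\beta}$, with $l<L$ and $j<D$.

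\begin{Lemma}\label{lem:size}
For large $L$, these entries are $\p$-integral whenever $p>L$, and
\[
\sum_{p>L}v_{\p}(\Delta)\log|\mathbb{F}_{\p}|\leq[K:\Q]\big(CML^{2}\log N+o(L^{2})\big).
\]
\end{Lemma}

\begin{proof}
A product of $w+1$ operators $A_{\alpha}$ is zero. Hence the entries of $Y_{\beta}$ are fixed $K$-linear combinations of iterated integrals from $t=0$, of length at most $w$, of the forms
\[
\dlog(1+t)\qquad\text{and}\qquad\dlog\big(1-\varepsilon(1+t)^{b'}\big),\quad\text{where }\varepsilon^{N}=1,\ \varepsilon\neq1,\ |b'|\leq B.
\]
Since $1-\varepsilon$ divides $N$, these forms have coefficients in $\mathcal{O}_{K}$ as series in $t/N$. So the entries of the matrix become integral after multiplication by
\[
\Lambda=c_{1}N^{L}\operatorname{lcm}(1,\ldots,L)^{w},
\]
for a fixed positive integer $c_{1}$. For large $L$, the integer $\Lambda$ has no prime factor larger than $L$.

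Fix a complex embedding of $K$. On the disc $|t|\leq1/(2NB)$ we have
\[
|(1+t)^{b'}-1|\leq2/N<4/N\leq|1-\varepsilon|,
\]
so $Y_{\beta}$ is holomorphic in a neighbourhood of that disc. On the same disc $|1+t|^{j}\leq3^{L}$, because $j<ML\leq NL$. By Cauchy's inequality, the entries have absolute value at most $c_{2}(6NB)^{L}$.

As $B\leq N$ and $\operatorname{lcm}(1,\ldots,L)\leq3^{L}$, the entries multiplied by $\Lambda$ are bounded by $c_{3}N^{CL}$. Thus $\Lambda^{\rho D}\Delta$ is a non-zero algebraic integer whose conjugates are bounded by $(\rho D)!\,(c_{3}N^{CL})^{\rho D}$. We conclude by taking its norm and using $\rho D\leq RML$.
\end{proof}

\begin{Lemma}\label{lem:div}
If $\p\in\mathcal{S}$ and $L<p\leq\frac{ML}{8RE}$, then $v_{\p}(\Delta)\geq\frac{ML}{4R}-O(1)$.
\end{Lemma}

\begin{proof}
We bound the rank of the system (\ref{eq:conditions}) modulo $\p$. At $\beta$, its equations say that $PY_{\beta}c\equiv0\bmod t^{L}$ when $c$ runs over a basis of the hyperplane of column vectors with first coordinate zero. We may change this basis.

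Let $M'\geq(1-\frac{1}{2R})M$ be the number of good points. At each of them, we choose a basis which contains $y_{\p}(\beta)$. By (\ref{eq:local}), the $L$ equations attached to that vector are the first $L$ Taylor coefficients of $Py_{\p}$ at $\beta$.

Thus $M'L$ of the equations are linear forms in the single Laurent polynomial $Py_{\p}$, which lies in a space of dimension $D+2Ep$. The rank of the system is therefore at most
\[
(\rho-1)ML-M'L+D+2Ep=\rho D-(M'L-D-2Ep)+O(1).
\]
We have $D\leq(1-\frac{1}{R})ML$ and $2Ep\leq\frac{ML}{4R}$, whence $M'L-D-2Ep\geq\frac{ML}{4R}$. Finally, the valuation of the determinant of a $\p$-integral matrix is at least its corank modulo $\p$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:curve}]
We combine Lemmas \ref{lem:size} and \ref{lem:div}, and we bound the contribution of the primes $p\leq L$ by Chebyshev's estimate. This gives
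\[
\frac{1}{[K:\Q]}\sum_{\p\in\mathcal{S},\ p\leq ML/(8RE)}\log|\mathbb{F}_{\p}|\leq CL\log N+o(L).
\]
We divide by $ML/(8RE)$ and let $L$ tend to infinity through all integers. This proves (\ref{eq:goal}).
\end{proof}

\section{Propagation of relations to torsion cosets}

We say that a torsion point $\xi$ is \emph{$H$-generic} if $\xi^{\nu}\neq1$ for all $\nu\in\Z^{r}$ with $0<|\nu|\leq H$. Then $N(\xi)>H$, and $\xi$ is regular if $H$ is large. Our aim is to show that a relation at such a point holds on all of $T$.

We first treat the points whose order is bounded by a power of $H$ (\S4.1). We then reduce to that case (\S4.2, \S4.3), and we deduce Theorem 1 (\S4.4). In \S4.1--\S4.3 we put $\kappa=1/(8r)$, and $H$ is assumed to be large in terms of $r$, $e$ and $\Sigma$.

\subsection{Generic points of moderate order}

Let $\Omega$ be the $\Q$-span of the forms $\dlog x_{j}$ and $\dlog(1-u)$, where $u$ runs over the non-constant monomials occurring in $\Sigma$. We choose a basis $(\omega_{l})$ of $\Omega$ and write $\nabla f=\sum_{l}\partial_{l}f\otimes\omega_{l}$. The $\partial_{l}$ are endomorphisms of $V$ which lower the weight.

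\begin{Lemma}\label{lem:forms}
There is an integer $E_{0}$, depending only on $r$, $e$ and $\Sigma$, with the following property. Let $\gamma$ be a curve whose direction $b$ satisfies
\begin{equation}\label{eq:direction}
\langle\nu,b\rangle\neq0\qquad\text{for all }\nu\in\Z^{r}\text{ with }0<|\nu|\leq E_{0}.
\end{equation}
\indent (i) The pull-back $\gamma^{\ast}$ is defined on $\Omega$. Its kernel consists of the forms $\sum_{j}\lambda_{j}\dlog x_{j}$ with $\langle\lambda,b\rangle=0$.

(ii) If $f\in V$ and $\p$ satisfy $d(f_{\p})=0$ and $\gamma^{\ast}f_{\p}=0$, then $f_{\p}=0$.
\end{Lemma}

\begin{proof}
(i) If $E_{0}$ is large, the non-constant monomials of $\Sigma$ remain non-constant on $\gamma$. Up to monomials, each $1-u$ is a product of factors $1-\varepsilon x^{\nu}$, where $\varepsilon$ is a root of unity and $\nu$ is a primitive vector, taken in a fixed set of representatives modulo sign. Let $I$ be the total number of such factors. An element of $\Omega$ is a linear combination of their logarithmic derivatives and of the $\dlog x_{j}$.

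Suppose that an element of the kernel involves at least one of these factors. Among the factors involved, choose $1-\varepsilon x^{\nu}$ with $h=|\langle\nu,b\rangle|$ maximal. The zeros of its pull-back form a coset of $\mu_{h}$. The residue at each of them must cancel, so each is also a zero of the pull-back of another factor $1-\varepsilon'x^{\nu'}$ which is involved. Necessarily $\nu'\neq\nu$.

A coset of $\mu_{h}$ and a coset of $\mu_{h'}$ have at most $\gcd(h,h')$ common points. Hence, for some $\nu'\neq\nu$, the integer $h'=|\langle\nu',b\rangle|\leq h$ satisfies $\gcd(h,h')\geq h/I$. It follows that $\langle i\nu'-i'\nu,b\rangle=0$ for some integers $i,i'$ with $0<|i|,|i'|\leq I$. As $\nu$ and $\nu'$ are not proportional, this contradicts (\ref{eq:direction}) if $E_{0}$ is large.

(ii) The exponents of $f_{\p}$ have norm at most $Cp$. If $d(f_{\p})=0$, they are all divisible by $p$. Thus $f_{\p}$ is a linear combination of the $x^{p\nu}$ with $|\nu|\leq C$. If $E_{0}\geq2C$, these monomials have distinct degrees on $\gamma$.
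\end{proof}

\begin{Proposition}\label{prop:moderate}
Let $\xi$ be $H$-generic and $N=N(\xi)$. If $H\geq N^{\kappa}$, then for all $f\in V$,
\[
\delta(f,T)\leq C\big(\delta(f,\xi)+N^{-\kappa/2}\big).
\]
\end{Proposition}

\begin{proof}
We use the notation of \S\ref{sec:curves}. The dual of the lattice $\mathcal{L}=\Z a+N\Z^{r}$ is the set of the $\nu/N$ with $\nu\in\Z^{r}$ and $\xi^{\nu}=1$. Its non-zero vectors have norm larger than $H/N$. By Mahler's transference theorem \cite[Ch.~VIII]{Ca}, the product of the last minimum of a lattice and of the first minimum of its dual is bounded in terms of $r$. So $\mathcal{L}$ contains independent vectors $v_{1},\ldots,v_{r}$ of norm at most $CN/H$.

Any $r$ of the vectors $\sum_{i}j^{i}v_{i}$, $j=1,2,\ldots$, are independent, so a hyperplane contains at most $r-1$ of them. Among a bounded number of these vectors, we can therefore find $r$ which satisfy (\ref{eq:direction}). They are independent, and their norms are at most $CN^{1-\kappa}$. Each of them can be written as $qa-Nv$ with $q\geq1$. Let $\gamma_{1},\ldots,\gamma_{r}$ be the corresponding curves (\ref{eq:gamma}). They all pass through $\xi$.

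Let $\epsilon=\delta(f,\xi)+N^{-\kappa/2}$. We have $N^{1-\kappa}\log N/\varphi(N)\leq CN^{-\kappa/2}$. By Proposition \ref{prop:curve}, outside a set of upper density at most $C\epsilon$, a basis of $W_{\gamma_{i}}(f)$ vanishes identically on $\gamma_{i}$ for each $i$. In particular it vanishes at $\xi$.

By Lemma \ref{lem:forms} (i), the map $(\gamma_{1}^{\ast},\ldots,\gamma_{r}^{\ast})$ is injective on $\Omega$. So the residues of the pull-backs span the dual of $\Omega$. Comparing with (\ref{eq:residues}), we see that each $\partial_{l}f$ belongs to $\sum_{i}W_{\gamma_{i}}(f)$. Hence
\[
\delta(\partial_{l}f,\xi)\leq C\epsilon.
\]
We now argue by induction on the largest weight of a symbol occurring in $f$. If it is zero, the $\partial_{l}f$ vanish. Otherwise the induction hypothesis gives $\delta(\partial_{l}f,T)\leq C\epsilon$. In both cases, outside a set of upper density at most $C\epsilon$, we have $d(f_{\p})=0$ by Lemma \ref{lem:diff}, and also $\gamma_{1}^{\ast}f_{\p}=0$. Then $f_{\p}=0$ by Lemma \ref{lem:forms} (ii). The induction has at most $w+1$ steps, so the final constant depends only on $r$, $e$ and $\Sigma$.
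\end{proof}

\subsection{Lowering the order}

If the order of $\xi$ is much larger than $H$, the factor $\log N$ in Proposition \ref{prop:curve} prevents us from applying the previous argument. We then move the relation along one curve, to a point of smaller order.

\begin{Proposition}\label{prop:lower}
Let $\xi$ be $H$-generic and $N=N(\xi)$. If $H<N^{\kappa}$, there is an $H$-generic torsion point $\xi'$ such that $N(\xi')\leq N^{1/2}$ and, for all $f\in V$,
\[
\delta(f,\xi')\leq C\big(\delta(f,\xi)+N^{-\kappa/2}\big).
\]
\end{Proposition}

\begin{proof}
By Dirichlet's approximation theorem, there are $1\leq q\leq N^{1/8}$ and $v\in\Z^{r}$ such that $b=qa-Nv$ satisfies $|b|\leq N^{1-\kappa}$. We have $b\neq0$, since otherwise $\xi^{q}=1$ and $N\leq eq$. Let $\gamma$ be the curve (\ref{eq:gamma}).

Consider the product of $q$ and of all the non-zero integers $|\langle\nu,b\rangle|$ with $|\nu|\leq H$. Its logarithm is at most $CH^{r}\log N\leq CN^{1/8}\log N$. By Chebyshev's estimate, some prime $\ell\leq N^{1/4}$ does not divide it. Let $\xi'=\gamma(z)$, where $z$ has order $\ell$. Then $N(\xi')\leq eq\ell\leq N^{1/2}$.

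Let $0<|\nu|\leq H$. If $\langle\nu,b\rangle=0$, then $x^{\nu}$ is constant on $\gamma$, and $(\xi')^{\nu}=\xi^{\nu}\neq1$. Otherwise $(\xi')^{\nu}$ is the product of a $q$-th root of unity and of a root of unity of order $\ell$, so it is again different from $1$. Thus $\xi'$ is $H$-generic.

Finally, $f_{\p}(\xi')=0$ whenever $\gamma^{\ast}f_{\p}=0$, and we apply Proposition \ref{prop:curve}.
\end{proof}

\subsection{Arbitrary generic points}

\begin{Proposition}\label{prop:generic}
There is $H_{0}$ such that, for all $H_{0}$-generic torsion points $\xi$ and all $f\in V$, the equality $\delta(f,\xi)=0$ implies $\delta(f,T)=0$.
\end{Proposition}

\begin{proof}
Let $\xi$ be $H$-generic, with $\delta(f,\xi)=0$. We apply Proposition \ref{prop:lower} as long as possible, and then Proposition \ref{prop:moderate}. We number the successive points backwards, so that $\xi^{(0)}$ is the last one. Then $N(\xi^{(i)})\geq N(\xi^{(0)})^{2^{i}}>H^{2^{i}}$, and we obtain
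\begin{equation}\label{eq:small}
\delta(f,T)\leq\sum_{i\geq0}C^{i+1}H^{-2^{i}\kappa/2}.
\end{equation}
The right-hand side does not depend on $f$ or $\xi$, and it tends to zero when $H\to\infty$.

It remains to see that $\delta(f,T)$ cannot take arbitrarily small positive values on $V$. For $\epsilon>0$, let $V_{\epsilon}$ be the subspace spanned by the $f$ with $\delta(f,T)<\epsilon$. By subadditivity, every $f\in V_{\epsilon}$ satisfies $\delta(f,T)\leq R\epsilon$. Since $V$ has finite dimension, there is $\epsilon_{0}>0$ such that $V_{\epsilon}=V_{\epsilon_{0}}$ for all $\epsilon\leq\epsilon_{0}$. Hence $\delta(f,T)<\epsilon_{0}$ implies $\delta(f,T)=0$.
\end{proof}

\begin{Remark}
The bound (\ref{eq:small}) is effective. The number $\epsilon_{0}$ is not, and so neither is $H_{0}$.
\end{Remark}

\subsection{Proof of Theorem 1}

We prove a more general statement, which is suited to an induction.

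\begin{Theorem}\label{thm:general}
Let $r\geq0$, let $F$ be a cyclotomic field, and let $V$ be the $F$-span of a finite set of symbols on $T=\Gm^{r}$. There is a finite set $\mathcal{C}$ of torsion cosets such that every torsion point $\xi$ of $T$ lies in some $X\in\mathcal{C}$ satisfying
\[
\{f\in V\mid\delta(f,\xi)=0\}=\{f\in V\mid\delta(f,X)=0\}.
\]
\end{Theorem}

\begin{proof}
The inclusion $\supset$ holds for any $X$ containing $\xi$. We prove the theorem by induction on $r$, the case $r=0$ being trivial.

We may enlarge the set of symbols so that it is stable, as in Notation \ref{not:Sigma}. By Proposition \ref{prop:generic}, we can take $X=T$ for the $H_{0}$-generic points. The other torsion points lie in the subgroups $\{x^{\nu}=1\}$ with $0<|\nu|\leq H_{0}$. Their union consists of finitely many torsion cosets of dimension $r-1$. We identify each of these with $\Gm^{r-1}$ as in \S2.2, after enlarging $F$, and we apply the induction hypothesis to the restrictions of the symbols.
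\end{proof}

In the situation of Theorem 1, there are finitely many monomials of degree at most $k$ in the functions $\Li_{p}(\n_{j};\mathbf{x}_{j})$. Each of them is the realization of a sum of symbols. We apply Theorem \ref{thm:general} to the $\Q$-span of all these symbols. If $f$ is the element associated with $P$, then condition (i) of Theorem 1 says that $\delta(f,\xi)=0$, and condition (ii) says that $\delta(f,X)=0$. This proves Theorem 1.

\section{Non-vanishing and linear independence}

We deduce Theorem 2 (\S5.1) and the two parts of Theorem 3 (\S5.2, \S5.3). In each case we exclude the relation even if it is only required to hold for almost all $p$.

\subsection{The values of a given index}

We apply Proposition \ref{prop:generic} on $T=\Gm^{d+1}$, with a stable set of symbols which expresses the powers $\Li_{p}(\n;\mathbf{x})^{j}$, $0\leq j\leq k$. Let $\boldsymbol{\xi}$ be $H_{0}$-generic, and suppose that $\zeta_{f}(\n;\boldsymbol{\xi})$ is a root of a non-zero $P\in\Q[t]$ of degree at most $k$. Then $P(\Li_{p}(\n;\mathbf{x}))=0$ for infinitely many $p$. This is impossible, because $\Li_{p}(\n;\mathbf{x})$ is a non-constant Laurent polynomial for $p>d$.

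The points which are not $H_{0}$-generic lie in finitely many subgroups $\{x^{\nu}=1\}$. Each of these contains at most $|\nu|N^{d}$ points of $\mu_{N}^{d+1}$. This proves Theorem 2.

\subsection{The values in one variable}

For a non-empty index $\n$, let
\[
a_{\n}(m)=\sum_{0<m_{1}<\cdots<m_{d}=m}\frac{1}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}},\qquad
\Li_{p}(\n;z)=\sum_{0<m<p}a_{\n}(m)z^{m}.
\]
The complex polylogarithms evaluated at monomials $\eta z^{b}$ satisfy distribution relations. The next lemma shows that no such relation survives the truncation at $p$.

\begin{Lemma}\label{lem:onevar}
Let $(\eta_{j},b_{j})$, $1\leq j\leq J$, be distinct pairs formed by a root of unity and a non-zero integer. Let $c$ and the $c_{j,\n}$ be rational numbers, where $\n$ runs over the non-empty indices of weight at most $w$. If
\[
c+\sum_{j,\n}c_{j,\n}\Li_{p}(\n;\eta_{j}z^{b_{j}})=0\quad\text{in }\mathbb{F}_{\p}[z^{\pm1}]
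\]
for infinitely many $\p$, then $c$ and all the $c_{j,\n}$ are zero.
\end{Lemma}

\begin{proof}
Suppose that some $c_{j,\n}$ is non-zero, and discard the $j$ for which all the $c_{j,\n}$ vanish. After possibly replacing $z$ by $z^{-1}$, we have $b=\max_{j}b_{j}>0$. For a fixed $m\geq1$ and a large $p$, only the $j$ with $b_{j}=b$ contribute to the coefficient of $z^{b(p-m)}$. Therefore
\begin{equation}\label{eq:top}
\sum_{j:\ b_{j}=b}\ \sum_{\n}c_{j,\n}\,\eta_{j}^{p-m}a_{\n}(p-m)\equiv0\mod\p.
\end{equation}

We work in the free algebra on letters $y_{n}$ of weight $n\geq1$, modulo the words of weight larger than $w$. Let
\[
U(m)=1+\sum_{n\geq1}y_{n}m^{-n},\qquad\mathbf{h}(m)=U(1)\cdots U(m-1),\qquad\mathbf{a}(m)=\mathbf{h}(m+1)-\mathbf{h}(m).
\]
The coefficient of $y_{n_{1}}\cdots y_{n_{d}}$ in $\mathbf{a}(m)$ is $a_{\n}(m)$. There is a graded algebra automorphism $\iota$, defined over $\Z$ and of order two, such that $\iota(U(m))=U(-m)^{-1}$ for all $m$. Since $U(p-m)\equiv U(-m)\bmod p$, we have $\mathbf{h}(p-m)\equiv\mathbf{h}(p)\,\iota(\mathbf{h}(m+1))$, and thus
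\[
\mathbf{a}(p-m)\equiv-\mathbf{h}(p)\,\iota(\mathbf{a}(m))\mod p.
\]
The map $x\mapsto-\mathbf{h}(p)\iota(x)$ is a linear automorphism of the augmentation ideal modulo $p$. Hence, for any given $m_{0}$ and infinitely many $\p$, the congruences (\ref{eq:top}) give a non-trivial linear relation modulo $\p$ among the vectors
\[
\big(\eta_{j}^{-m}a_{\n}(m)\big)_{1\leq m\leq m_{0}}\qquad(b_{j}=b,\ \n\text{ non-empty of weight}\leq w).
\]

The $\eta_{j}$ with $b_{j}=b$ are distinct. The series $\sum_{m}\eta_{j}^{-m}a_{\n}(m)z^{m}$ are, up to sign, the iterated integrals of distinct words in the forms $dz/z$ and $dz/(z-\eta_{j})$. So they are linearly independent over $\mathbb{C}$ \cite{Ch}. For $m_{0}$ large, the above vectors thus have a non-zero maximal minor, which remains non-zero modulo all but finitely many $\p$. This is a contradiction. So all the $c_{j,\n}$ vanish, and then $c=0$.
\end{proof}

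\begin{proof}[Proof of Theorem 3 (i)]
We apply Theorem \ref{thm:general} on $\Gm^{J}$, to the symbols of $1$ and of the $\Li_{p}(\n;x_{j})$ with $\n$ of weight at most $w$. Only finitely many roots of unity occur as the value of a coordinate $x_{j}$ which is constant on a coset of $\mathcal{C}$. Let $N_{0}$ be a bound for their orders.

Let $\xi_{1},\ldots,\xi_{J}$ be distinct and of orders larger than $N_{0}$, and let $X\in\mathcal{C}$ be a coset associated with the point $(\xi_{j})_{j}$. The $x_{j}$ restrict to distinct non-constant monomials on $X$, and the same is true on a curve of sufficiently general direction in $X$. A linear relation among $1$ and the $\zeta_{f}(\n;\xi_{j})$ holds identically on $X$ for almost all $p$, hence on that curve. It is trivial by Lemma \ref{lem:onevar}.
\end{proof}

\subsection{Finite multiple $L$-values}

The vanishing of $L_{f}(\n;\chi)$ is a relation whose length grows with the conductor. In a cyclotomic tower, its Galois conjugates can be combined into a relation of bounded length. This observation goes back to the work of Washington \cite{Wa} and Sinnott \cite{Sin} on generalized Bernoulli numbers.

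\begin{proof}[Proof of Theorem 3 (ii)]
Let $\chi$ be primitive of conductor $N$, where all prime factors of $N$ are in $S$. Let $G=(\Z/N\Z)^{\times}$, and let $G'$ be the subgroup of the classes congruent to $1$ modulo $\gcd(N,4\prod_{\ell\in S}\ell)$. The index of $G'$ is bounded in terms of $S$.

The group $G'$ is a product of cyclic $\ell$-groups, $\ell\in S$. If the factor at $\ell$ is non-trivial, its subgroup of order $\ell$ consists of the classes congruent to $1$ modulo $N/\ell$, and $\chi$ is non-trivial on it by primitivity. So $\chi$ is injective on $G'$, and $|\ker\chi|$ is bounded in terms of $S$. Moreover, the primes which divide the order $o$ of $\chi$ divide $\prod_{\ell\in S}\ell(\ell-1)$.

For each prime $l$ dividing $o$, choose $g_{l}\in G$ such that $\chi(g_{l})$ has order $l$. Let
\[
\theta=\sum_{a\in G}\theta_{a}[a]=\Big(\sum_{h\in\ker\chi}[h]\Big)\prod_{l\mid o}\big(1-[g_{l}]\big)\ \in\Z[G].
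\]
The number of non-zero $\theta_{a}$ is bounded in terms of $S$. A character of $G$ is non-zero on $\theta$ if and only if it induces a faithful character of the cyclic group $G/\ker\chi$, that is, if and only if it is a Galois conjugate of $\chi$. Hence $\theta\neq0$, and the function $a\mapsto\theta_{a}$ is a linear combination of the $\overline{\psi}$, where $\psi$ runs over the conjugates of $\chi$.

Let $\zeta$ be a root of unity of order $N$. Each $\psi$ is primitive, so
\[
\sum_{a\in G}\overline{\psi}(a)\,\zeta_{f}(\n;\zeta^{a})=\Big(\sum_{a\in G}\overline{\psi}(a)\zeta^{a}\Big)L_{f}(\n;\psi).
\]
If $L_{f}(\n;\chi)=0$, then $L_{f}(\n;\psi)=0$ for all the conjugates $\psi$, and therefore $\sum_{a}\theta_{a}\zeta_{f}(\n;\zeta^{a})=0$. By Theorem 3 (i), this bounds $N$ in terms of $S$ and $\n$.
\end{proof}

\begin{thebibliography}{Anz}

\bibitem[An]{An} Y. Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

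\bibitem[Anz]{Anz} T. Anzawa, \emph{Cyclotomic symmetric multiple zeta values span the space of cyclotomic multiple zeta values}, arXiv:2412.09236.

\bibitem[As]{As} T. Asai, \emph{$p$-adic Hodge-theoretic multiple zeta values}, arXiv:2612.38008.

\bibitem[BB]{BB} D. Bertrand, F. Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[Bo]{Bo} E. Bombieri, \emph{On $G$-functions}, in Recent progress in analytic number theory, vol. 2, Academic Press, 1981.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[Ch]{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).

\bibitem[DH]{DH} V. Dimitrov, P. Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory 18 (2024).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in Analytic number theory, vol. 2, Birkh\"auser, 1996.

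\bibitem[J]{J} D. Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv preprint, first version 2014.

\bibitem[KZ]{KZ} M. Kaneko, D. Zagier, \emph{Finite multiple zeta values}, to appear in the proceedings of the 17th MSJ-SI conference.

\bibitem[La1]{La1} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem[La2]{La2} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque 198--200 (1991).

\bibitem[Ma]{Ma} T. Matsusaka, \emph{One of the numbers $Z_{\mathcal{A}}(3)$ and $Z_{\mathcal{A}}(5)$ is non-zero}, arXiv:2611.36287.

\bibitem[SS]{SS} K. Sakugawa, S. Seki, \emph{On functional equations of finite multiple polylogarithms}, J. Algebra 469 (2017).

\bibitem[Se]{Se} S. Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, arXiv:2611.18536.

\bibitem[Sil]{Sil} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory 30 (1988).

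\bibitem[Sin]{Sin} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987).

\bibitem[Ta]{Ta} K. Tasaka, \emph{Finite and symmetric colored multiple zeta values and multiple harmonic $q$-series at roots of unity}, Selecta Math. 27 (2021).

\bibitem[Wa]{Wa} L. C. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\mathbb{Z}_{p}$-extension}, Invent. Math. 49 (1978).

\end{thebibliography}

\end{document}
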